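\documentclass[]{amsart}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\econe}[1]{\overline{\Gamma}_n(#1)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\title{Nested Weyl chambers and strong functoriality of the additive eigencone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Schuster found five families of subgroups $M \subseteq G$ whose additive eigencone is cut out by the
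inequalities for the eigencone of $G$. We give a short proof of his theorem that treats all five at once:
the property holds whenever the dominant chamber of $M$ lies in that of $G$. The argument consists of a
second derivative test and a count of roots. It uses no Schubert calculus, no computer calculation and
no earlier theorem on eigencones. It also recovers the theorem of Belkale--Kumar, Braley and Lee on
diagram automorphisms.
\end{abstract}
\maketitle

\section{Introduction}\label{IntroSec}
Suppose that $n$ Hermitian matrices add up to zero. The Hermitian eigenvalue problem is to describe
the constraints this places on their spectra. Horn conjectured an answer, and the work of Klyachko and of
Knutson and Tao confirmed it; an account is given in \cite{Ful}. The same question can be put for a
semisimple complex group $G$ with maximal compact subgroup $K$. The tuples
$\vec\lambda = (\lambda_1, \ldots, \lambda_n)$ in the dominant chamber $\fh_{+,G}$ for which
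\[
0 \in K \cdot \lambda_1 + \cdots + K \cdot \lambda_n
\]
form the \emph{additive eigencone} $\econe{G}$, which is the subject of the survey \cite{Kum}.

A subgroup $M \subseteq G$ gives a map $\phi: \fh_{+,M} \to \fh_{+,G}$, which sends an element to its dominant
conjugate under $G$. If $\vec\lambda \in \econe{M}$, then clearly $\phi(\vec\lambda) \in \econe{G}$. The converse,
called \emph{strong functoriality}, usually fails. Belkale and Kumar \cite{BK10} established it for
$\Sp(2r) \subseteq \SL(2r)$ and $\SO(2r+1) \subseteq \SL(2r+1)$, and Braley \cite{Bra} and Lee \cite{Lee} did so for the
remaining fixed subgroups of diagram automorphisms. Following Schuster \cite{Sch}, we say that $M$
\emph{induces a sub-eigencone} when two conditions hold:
\begin{itemize}
\item $\phi$ is an isometric embedding for the normalized Killing forms;
\item a tuple $\vec\lambda \in \fh_{+,M}^n$ lies in $\econe{M}$ exactly when $\phi(\vec\lambda)$ lies in $\econe{G}$.
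\end{itemize}
Our purpose is to give a simple proof of the main theorem of \cite{Sch}. In its statement
$\alpha_1, \ldots, \alpha_r$ are the simple roots of $G$.

\begin{thm}[{\cite[Theorem 1.1]{Sch}}]\label{MainThm}
Let $n \geq 3$. In each of the following cases $M \subseteq G$ induces a sub-eigencone.
\begin{enumerate}
\item $\SO(2r-1) \subseteq \SO(2r+1)$, where $M$ is fixed by the diagram automorphism of the intermediate
group $\SO(2r)$.
\item $\Sp(2r-2) \subseteq \Sp(2r)$, where $M$ has simple roots $\alpha_1, \ldots, \alpha_{r-2}, 2\alpha_{r-1} + \alpha_r$.
\item $\SO(2r-3) \subseteq \SO(2r)$, where $M$ is embedded as in \textup{(1)} in the fixed subgroup $\SO(2r-1)$ of the
diagram automorphism.
\item $\SL(2) \subseteq \mathrm{G}_2$, where $M$ has simple root $3\alpha_1 + 2\alpha_2$.
\item $\mathrm{G}_2 \subseteq \mathrm{F}_4$, through the chain
$\mathrm{G}_2 \subseteq \mathrm{D}_4 \subseteq \mathrm{B}_4 \subseteq \mathrm{F}_4$. Here $\mathrm{B}_4$ has simple roots
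$\alpha_2 + 2\alpha_3 + 2\alpha_4, \alpha_1, \alpha_2, \alpha_3$, its long roots give $\mathrm{D}_4$, and $M$ is fixed by triality.
\end{enumerate}
\end{thm}

\begin{rmk}\label{SO3Rmk}
The smallest instances of (1) and (3) have $M = \SO(3)$. As the statement requires, we normalize the form on this
group as in type $\mathrm{B}_1$, where the root is short. With the normalization of type $\mathrm{A}_1$, the map $\phi$ would
multiply lengths by $\sqrt{2}$ and nothing else would change.
\end{rmk}

All five cases come from one general statement.

\begin{thm}\label{ChamberThm}
Let $M \subseteq G$ be connected semisimple groups with $\fh_{+,M} \subseteq \fh_{+,G}$. Then for every $n$,
\[
\econe{M} = \econe{G} \cap \fh_{+,M}^n.
\]
\end{thm}

This also yields the description of the sub-eigencones as faces given in \cite[Corollary 1.3]{Sch}, and the
results of \cite{BK10,Bra,Lee} quoted above.

\begin{cor}\label{MainCor}
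In cases \textup{(1)--(5)} of Theorem \ref{MainThm}, let $J$ be, respectively,
\[
\{\alpha_r\}, \quad \{\alpha_r\}, \quad \{\alpha_{r-1}, \alpha_r\}, \quad \{\alpha_1\}, \quad \{\alpha_3, \alpha_4\}.
\]
Then $\econe{M}$ consists of the tuples in $\econe{G}$ whose entries are killed by every root in $J$.
Moreover, strong functoriality holds for the connected fixed subgroup of any diagram automorphism of a simple group.
\end{cor}

\subsection{Methods}

The proof in \cite{Sch} starts from the irredundant inequalities for the eigencone, due to Belkale--Kumar \cite{BK06} and
Ressayre \cite{Res}. It settles (2) by comparing Schubert intersections on two isotropic Grassmannians. Case (1) then
follows from the equality of the eigencones in types B and C, case (3) needs \cite{Bra}, and the exceptional cases use
\cite{Lee} and computer calculations in Weyl groups. For $n=3$, case (2) also follows from a later theorem of Gao, Orelowitz,
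Ressayre and Yong \cite[Theorem 1.1]{GORY}, whose proof builds on the methods of \cite{BK06,Res}.

We do not describe the eigencone by inequalities. If $\vec\lambda \notin \econe{M}$, we take the shortest vector $\tau$ in
the sum of the orbits of the $\lambda_i$. The second derivative test says that a certain signed count $d(R_M)$ of roots
of $M$ is zero. Conversely, the vanishing of such a count proves that a tuple is outside the eigencone, so we only
have to show that $d(R_G) = 0$ as well. For a simple group $M$ with nested chambers,
\[
d(R_M) = d(R_{\mathrm{short}}) + d(R_{\mathrm{long}}), \qquad
d(R_G) = a\, d(R_{\mathrm{short}}) + b\, d(R_{\mathrm{long}})
\]
for some integers $a$ and $b$, where $R_{\mathrm{short}}$ and $R_{\mathrm{long}}$ are the short and long roots of $M$.
The key point, Proposition \ref{OrbitProp}, is that $d(R_{\mathrm{short}})$ and
$d(R_{\mathrm{long}})$ are both nonnegative. Hence both vanish.

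Several ingredients have known sources, although we prove each of them here. The criterion in
Proposition \ref{CriterionProp} is in essence the description of the open stratum in the stratification of
Kirwan \cite{Kir} and Ness \cite{Nes}. Its second half combines the tangent space method of Belkale \cite{Bel} and
Ressayre \cite{Res} with the classical Rayleigh quotient argument (see \cite{Ful}). Vergne and Walter \cite{VW} pair a
Hessian with a tangent map in a similar way for linear actions. Proposition \ref{WeylProp} is a theorem of Kapovich, Leeb
and Millson \cite{KLM}, who proved it using buildings. The idea of controlling a dimension count by passing to
the dual root system appears, for types B and C, in \cite[Section 3]{Sch}. We have not found Proposition \ref{OrbitProp} or
Theorem \ref{ChamberThm} in the literature. The projection theorem and the cohomological theorem
\cite[Theorems 1.4 and 1.5]{Sch} are neither used nor reproved.

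\subsection{Outline}
\begin{itemize}
\item Section \ref{CriterionSec} defines the count $d$ and proves the criterion.
\item Section \ref{RootSec} shows that $d$ is nonnegative on each Weyl orbit of roots.
\item Section \ref{ProofSec} deduces Theorem \ref{ChamberThm} and checks its hypothesis in the five cases.
\end{itemize}

\subsection{Notation}
Let $G$ be a connected reductive complex group with maximal compact subgroup $K$, and let $\fg$ and $\fk$ be their Lie
algebras. A dot denotes the adjoint action. We fix a maximal abelian subspace $\fh \subseteq \sqrt{-1}\,\fk$, with roots
$R \subseteq \fh^*$, Weyl group $W$ and closed dominant chamber $\fh_+$. Simple roots are numbered as in \cite{Bou}.
Every $K$-orbit in $\sqrt{-1}\,\fk$ meets $\fh$ in exactly one $W$-orbit. For $\tau \in \fh$, the centralizer $G_\tau$ is connected
and reductive, with maximal compact subgroup $K_\tau$. Its roots are the roots vanishing on $\tau$, and its Weyl group is
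the stabilizer of $\tau$ in $W$. For a subgroup $M \subseteq G$ we choose $K_M \subseteq K$ and $\fh_M \subseteq \fh_G$.

Each representation of $G$ is given a $K$-invariant Hermitian inner product $\langle\, , \rangle$, so that
$\sqrt{-1}\,\fk$ acts by Hermitian operators. On $\fg$ we take one that is real on $\fk$. Let $v \mapsto v^*$ be the
conjugate-linear involution of $\fg$ fixing $\sqrt{-1}\,\fk$. Then $[u,v]^* = [v^*, u^*]$ and
$\langle u^*, v^* \rangle = \overline{\langle u, v \rangle}$. Finally, we drop the dominance condition and put
\[
\E(G) = \{ \vec\lambda \in \fh^n \mid 0 \in K \cdot \lambda_1 + \cdots + K \cdot \lambda_n \},
\]
so that $\econe{G} = \E(G) \cap \fh_+^n$.

\section{The complement of the additive eigencone}\label{CriterionSec}

In this section we show that a tuple lies outside $\E(G)$ exactly when it satisfies a condition on a Levi
subgroup together with one numerical equation.

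\subsection{Critical pairs}

\begin{defin}
Let $\tau \in \fh$ and $\vec y \in \fh^n$. The pair $(\tau, \vec y)$ is \emph{critical} for $G$ if there are
$x_i \in K_\tau \cdot y_i$ with $x_1 + \cdots + x_n = \tau$. Since $K_\tau$ fixes $\tau$, this is the same as
\begin{equation}\label{LeviEq}
(y_1 - \tau, y_2, \ldots, y_n) \in \E(G_\tau).
\end{equation}
Given such a pair and a finite multiset $S \subseteq \fh^*$, we set
\[
d(S) = \sum_{i=1}^n \#\{\mu \in S \mid \mu(\tau) > 0,\ \mu(y_i) > 0\} - \#\{\mu \in S \mid \mu(\tau) > 0\}.
\]
\end{defin}

The number $d(S)$ is additive in $S$. It does not change if we discard zero elements of $S$ or multiply elements
by positive scalars.

\begin{lemma}\label{SpanLemma}
Let $(\tau, \vec y)$ be critical, with $x_i$ as above, and let $V$ be a representation of $G$ with multiset of weights $S$.
Let $U \subseteq V$ be the sum of the positive eigenspaces of $\tau$, and let $U_i \subseteq U$ be the sum of the
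positive eigenspaces of $x_i$ on $U$. Then
\[
d(S) = \sum_i \dim U_i - \dim U \qquad \text{and} \qquad U_1 + \cdots + U_n = U.
\]
In particular $d(S) \geq 0$, with equality if and only if the sum of the $U_i$ is direct.
\end{lemma}
\begin{proof}
The space $U$ is stable under $G_\tau$, so $x_i$ and $y_i$ have the same eigenvalues on $U$. This gives the first formula.
If $u \in U$ is orthogonal to every $U_i$, then $\langle x_i u, u \rangle \leq 0$ for all $i$. Summing gives
$\langle \tau u, u \rangle \leq 0$, so $u = 0$.
\end{proof}

\subsection{The criterion}

An \emph{obstruction} for $\vec\lambda \in \fh^n$ is a critical pair $(\tau, \vec y)$ such that $\tau$ is not central,
$y_i \in W\lambda_i$ for all $i$, and $d(R) = 0$.

\begin{prop}\label{CriterionProp}
Suppose that $\sum_i \lambda_i \in [\fg, \fg]$, as is always the case for semisimple $G$. Then
$\vec\lambda \notin \E(G)$ if and only if $\vec\lambda$ has an obstruction.
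\end{prop}
\begin{proof}
Throughout, $U$ and $U_i$ are the spaces of Lemma \ref{SpanLemma} for $V = \fg$.

\emph{Existence of an obstruction.} Let $\vec\lambda \notin \E(G)$. Choose $x_i \in K \cdot \lambda_i$ so that
$\tau = \sum_i x_i$ has the least possible norm. After conjugating we have $\tau \in \fh$. The adjoint action does not
change central components, so $\tau$ is a nonzero element of $[\fg, \fg]$ and is not central.
For $\xi_1, \ldots, \xi_n \in \fk$, put $z = \sum_i [\xi_i, x_i]$. Then
\begin{multline}\label{TaylorEq}
\Big\| \sum_i \exp(t\xi_i) \cdot x_i \Big\|^2 = \|\tau\|^2 - 2t \sum_i \langle [x_i, \tau], \xi_i \rangle \\
+ t^2 \Big( \|z\|^2 - \sum_i \langle [\tau, \xi_i], [x_i, \xi_i] \rangle \Big) + O(t^3).
\end{multline}
By minimality the linear term vanishes, and taking $\xi_i = [x_i, \tau]$ shows that each $x_i$ commutes with $\tau$.
Hence $x_i$ is $K_\tau$-conjugate to some $y_i \in \fh$. Then $y_i \in W\lambda_i$ and $(\tau, \vec y)$ is critical.

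Suppose that $d(R) \neq 0$. By Lemma \ref{SpanLemma} there are $u_i \in U_i$, not all zero, with $\sum_i u_i = 0$.
Since $\ad x_i$ is invertible on $U_i$, we can write $u_i = [x_i, v_i]$ with $v_i \in U_i$.
Take $\xi_i = v_i - v_i^* \in \fk$. Then
\[
[x_i, \xi_i] = u_i + u_i^*, \qquad [\tau, \xi_i] = [\tau, v_i] + [\tau, v_i]^*.
\]
The first equation gives $z = 0$. The spaces $U$ and $U^*$ are orthogonal, since $\ad \tau$ is positive on one and negative
on the other. So the coefficient of $t^2$ in \eqref{TaylorEq} is
\[
-2 \sum_i \operatorname{Re} \langle [\tau, v_i], [x_i, v_i] \rangle.
\]
This is negative, because $\ad \tau$ and $\ad x_i$ are commuting positive definite operators on $U_i$ and some $v_i$ is
nonzero. That contradicts minimality, so $d(R) = 0$.

\emph{Sufficiency of an obstruction.} Let $(\tau, \vec y)$ be an obstruction, with corresponding elements $x_i$.
Let $\fp$ and $\fp_i$ be the sums of the nonpositive eigenspaces of $\ad \tau$ and of $\ad x_i$ on $\fg$. They are the Lie algebras of
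parabolic subgroups $P$ and $P_i$, and $(\fp + \fp_i)^\perp = U_i$. Consider the map
\[
F: G \times \prod_i (P \times P_i) \to G^n, \qquad (g, (p_i, q_i)_i) \mapsto (g p_i q_i)_i.
\]
If $(u_i) \in \fg^n$ is orthogonal to the image of the differential of $F$ at the identity, then $u_i \in U_i$ and
$\sum_i u_i = 0$. As $d(R) = 0$, Lemma \ref{SpanLemma} forces every $u_i$ to be zero. So the differential is surjective, and the
image of $F$ is Zariski dense in $G^n$.

The line $\ell = \bigwedge^{\dim \fp} \fp$ in the representation $E = \bigwedge^{\dim \fp} \fg$ is stable under $P$.
Each $x_i$ lies in $\fp$, so it acts on $\ell$ by a real number $c_i$. Since $\tau$ is not central,
\[
\sum_i c_i = \tr(\ad \tau|_{\fp}) < 0.
\]
Let $E_i \subseteq E$ be the sum of the eigenspaces of $x_i$ with eigenvalue at most $c_i$. It contains $\ell$ and is stable
under $P_i$. Therefore $g p_i q_i E_i \supseteq g\ell$, and the condition
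\[
g_1 E_1 \cap \cdots \cap g_n E_n \neq 0
\]
holds for all $(g_i)$ in the image of $F$. This condition is Zariski closed, since it says that the linear map
$E \to \bigoplus_i E/E_i$, $f \mapsto (g_i^{-1} f)_i$, is not injective. So it holds on all of $G^n$.

Now take any $k_1, \ldots, k_n \in K$ and a unit vector $f \in \bigcap_i k_i E_i$. Then
\[
\sum_i \langle (k_i \cdot x_i) f, f \rangle \leq \sum_i c_i < 0.
\]
Thus $\sum_i k_i \cdot x_i \neq 0$. Since $K \cdot x_i = K \cdot \lambda_i$, we conclude that $\vec\lambda \notin \E(G)$.
\end{proof}

\section{Long and short roots}\label{RootSec}

In this section we refine the inequality $d(R) \geq 0$ to an inequality for each root length. Short roots are handled
by Lemma \ref{SpanLemma}. Long roots become short in the dual root system, so we first check that dualizing
does not affect the eigencone.

\subsection{The eigencone and the Weyl group}

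\begin{prop}[{\cite{KLM}}]\label{WeylProp}
Let $G$ and $G'$ be connected reductive groups with the same space $\fh$ and the same Weyl group
$W \subseteq \operatorname{GL}(\fh)$. Then $\E(G) = \E(G')$.
\end{prop}
\begin{proof}
The reflections in $W$ are the root reflections. So the roots $R'$ of $G'$ arise from $R$ by positive rescalings, and the
coroots of the two groups span the same subspace $\fh \cap [\fg, \fg]$. We use induction on $\#R$. By symmetry it is
enough to show that a tuple $\vec\lambda \notin \E(G)$ is not in $\E(G')$.

If $\sum_i \lambda_i$ is not in the span of the coroots, this follows by looking at central components. That
covers the case $R = \varnothing$. Otherwise $\vec\lambda$ has an obstruction $(\tau, \vec y)$ for $G$. The groups $G_\tau$ and
$G'_\tau$ have the same Weyl group, and they have fewer roots than $G$ because $\tau$ is not central. By induction and
\eqref{LeviEq}, the pair $(\tau, \vec y)$ is critical for $G'$. Also $d(R') = d(R) = 0$. So the pair is an obstruction for $G'$,
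and Proposition \ref{CriterionProp} gives $\vec\lambda \notin \E(G')$.
\end{proof}

\subsection{Counting roots of one length}

\begin{prop}\label{OrbitProp}
Let $G$ be semisimple and let $(\tau, \vec y)$ be critical. Then $d(O) \geq 0$ for every $W$-orbit $O \subseteq R$.
Consequently, if $d(R) = 0$, then $d(O) = 0$ for every $O$.
\end{prop}
\begin{proof}
The orbit $O$ consists of all roots of one length in one simple factor. In a simply laced factor we count all roots as short.

Suppose that the roots in $O$ are short. The irreducible representation whose highest weight is the dominant root in $O$
is the quasi-minuscule representation of that factor: its nonzero weights are the elements of $O$, each with multiplicity one.
Lemma \ref{SpanLemma} gives $d(O) \geq 0$.

Suppose that the roots in $O$ are long. Let $G'$ be a semisimple group with the dual root system
$\{2\alpha/\|\alpha\|^2 \mid \alpha \in R\} \subseteq \fh^*$. By \eqref{LeviEq} and Proposition \ref{WeylProp}, applied to $G_\tau$ and
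$G'_\tau$, the pair $(\tau, \vec y)$ is critical for $G'$. A positive multiple of $O$ is an orbit of short roots of $G'$, so
$d(O) \geq 0$ by the first case.

The last assertion follows from $d(R) = \sum_O d(O)$.
\end{proof}

For Theorem \ref{MainThm}, the only quasi-minuscule representations needed are $\mathbb{C}^{2s+1}$ in type $\mathrm{B}_s$,
the nontrivial summand of $\bigwedge^2 \mathbb{C}^{2s}$ in type $\mathrm{C}_s$ with $s \geq 2$, the representation $\mathbb{C}^7$ of
$\mathrm{G}_2$, and the adjoint representation in rank one.

\section{Proof of the eigencone theorems}\label{ProofSec}

In this section we show that, when the chambers are nested, an obstruction for $M$ is already an obstruction for $G$.
We then identify the chamber of $M$ in each of the five cases.

\begin{proof}[Proof of Theorem \ref{ChamberThm}]
Let $S$ be the multiset of nonzero restrictions to $\fh_M$ of roots of $G$. These are the nonzero weights of $M$ on $\fg$, so
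$S$ is invariant under $W_M$. Since $\fh_{+,M} \subseteq \fh_{+,G}$, no element of $S$ changes sign on $\fh_{+,M}$, and so none
vanishes at an interior point of $\fh_{+,M}$. By invariance the same is true for every chamber of $M$. The kernel of an
element of $S$ is therefore contained in the union of the root hyperplanes of $M$, and must be one of them.
Thus every element of $S$ is a positive multiple of a root of $M$. By invariance again, the number of elements of $S$ on the
ray through a root $\beta$ depends only on the orbit $O = W_M \beta$. Call this number $m_O$.

The inclusion $\econe{M} \subseteq \econe{G}$ is clear. Let $\vec\lambda \in \fh_{+,M}^n$ be outside $\econe{M}$.
By Proposition \ref{CriterionProp} it has an obstruction $(\tau, \vec y)$ for $M$. This pair is critical for $G$, because
$(K_M)_\tau \subseteq K_\tau$. Also $\tau$ is not central in $\fg$, and $y_i \in K \cdot \lambda_i \cap \fh_G = W_G \lambda_i$.
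Since $\tau$ and the $y_i$ lie in $\fh_M$, Proposition \ref{OrbitProp} for $M$ gives
\[
d(R_G) = d(S) = \sum_{O \subseteq R_M} m_O\, d(O) = 0.
\]
So $(\tau, \vec y)$ is an obstruction for $G$, and $\vec\lambda \notin \econe{G}$ by Proposition \ref{CriterionProp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We check that $\fh_{+,M}$ is the face of $\fh_{+,G}$ on which the set $J$ of Corollary \ref{MainCor} vanishes.
In the classical types let $\epsilon_1, \ldots, \epsilon_r$ be the usual coordinates on $\fh_G$.

(1), (2) The chamber of $G$ is $\epsilon_1 \geq \cdots \geq \epsilon_r \geq 0$. The space $\fh_M$ is given by $\epsilon_r = 0$, and the
chamber of $M$ is $\epsilon_1 \geq \cdots \geq \epsilon_{r-1} \geq 0$. This is the face $\alpha_r = 0$.

(3) The chamber of $G$ is $\epsilon_1 \geq \cdots \geq \epsilon_{r-1} \geq |\epsilon_r|$. The space $\fh_M$ is given by
$\epsilon_{r-1} = \epsilon_r = 0$, and the chamber of $M$ is $\epsilon_1 \geq \cdots \geq \epsilon_{r-2} \geq 0$. This is the face
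$\alpha_{r-1} = \alpha_r = 0$.

(4) The root $3\alpha_1 + 2\alpha_2$ is the highest root of $\mathrm{G}_2$ and is orthogonal to $\alpha_1$. Its coroot, which spans
the ray $\fh_{+,M}$, therefore spans the face $\alpha_1 = 0$.

(5) The Dynkin diagram of the subgroup $\mathrm{D}_4$ has central node $\alpha_1$ and outer nodes
\[
\alpha_2, \qquad \alpha_2 + 2\alpha_3, \qquad \alpha_2 + 2\alpha_3 + 2\alpha_4.
\]
Triality permutes the outer nodes cyclically. So $\fh_M$ is the subspace on which they agree, namely $\alpha_3 = \alpha_4 = 0$.
The simple roots of $M$ are the restrictions of $\alpha_1$ (long) and $\alpha_2$ (short). Hence $\fh_{+,M}$ is the face
$\alpha_3 = \alpha_4 = 0$.

In every case $\phi$ is thus the inclusion, and Theorem \ref{ChamberThm} gives strong functoriality. It remains to compare
the normalized forms. They are proportional on the simple Lie algebra of $M$, so they agree as soon as the coroot of some
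long root of $G$ is also the coroot of a long root of $M$. Such a root is $\epsilon_1 - \epsilon_2$ in (1) and (3),
$2\epsilon_1$ in (2), $3\alpha_1 + 2\alpha_2$ in (4), and $\alpha_1$ in (5). The exception is $M = \SO(3)$, where both forms
equal $\epsilon_1^2$ on $\fh_M$ by the convention of Remark \ref{SO3Rmk}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
The first statement is Theorem \ref{ChamberThm} applied to the faces just found. If $M$ is the connected fixed subgroup of a
diagram automorphism, then its simple roots are the restrictions of the simple roots of $G$. So
$\fh_{+,M} = \fh_{+,G} \cap \fh_M$, and Theorem \ref{ChamberThm} applies again.
\end{proof}

\end{document}
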